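\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nn}[2]{\|#1\|_{\cN^{#2}}}
\newcommand{\tX}{\widetilde X}
\newcommand{\tW}{\widetilde W}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Optimal strong rate for SDEs with distributional drift]{The optimal strong rate of approximation for one-dimensional SDEs with distributional drift}
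\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider one-dimensional SDEs with additive Brownian noise and a drift of regularity $-\beta$, where $\beta\in(0,1/2)$. We prove that the Euler--Maruyama scheme with $m$ steps, with the drift mollified at the scale of one step, has $L^1$-error $O(m^{-(1/2-\beta)})$. This rate is optimal: for a drift of Weierstrass type, every method that samples the noise at $m$ times, fixed in advance or chosen forward in time, makes an error of order one with probability at least $cm^{-(1/2-\beta)}$. We also obtain matching bounds for the moments of the uniform error, and we find the optimal rate $1-s-1/(q\wedge2)$ on deterministic grids for drifts in the Besov space $B^{-s}_{q,\infty}$.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how accurately the solution of the one-dimensional SDE
\begin{equation}\label{eq:sde}
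\di X_t=b(t,X_t)\,\di t+\di W_t,\qquad X_0=x,\qquad t\in[0,1],
\end{equation}
can be approximated from $m$ values of the Brownian motion $W$, when $b(t,\cdot)$ is a distribution of regularity $-\beta$ with $\beta\in(0,1/2)$. Solutions are understood as the virtual solutions of Flandoli, Issoglio and Russo \cite{FIR}; see also Issoglio and Russo \cite{IR}. Other time horizons reduce to $[0,1]$ by scaling.

The first numerical scheme for this class of equations is due to De Angelis, Germain and Issoglio \cite{DGI}. They take a drift that is H\"older continuous in time, with exponent above $1/2$, and has values in $H^{-\beta}_{1/(1-\beta)}\cap H^{-\beta}_q$, where $\beta<1/4$ and $4<q<1/\beta$. They mollify it with the heat kernel, apply the Euler--Maruyama scheme, and obtain every $L^1$-rate below
\begin{equation}\label{eq:DGI}
\frac{(\frac12-\beta)(\frac12-\beta-\frac1q)}{\frac32-2\beta(\frac12-\beta-\frac1q)}.
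\end{equation}
For drifts in H\"older--Zygmund spaces and all $\beta<1/2$, Chaparro J\'aquez, Issoglio and Palczewski \cite{CIP} obtain every rate below
\begin{equation}\label{eq:CIP}
r(\beta)=\frac{(\frac12-\beta)^2}{1+\beta+2(\frac12-\beta)^2}.
\end{equation}
Cagnotti \cite{Cag} extends this to the uniform error, with rates below $r(\beta)/p$ in $L^p$ for $p\ge2$ and below $(\frac12-\beta)r(\beta)$ in $L^1$. To our knowledge these are the best rates available. Neither \eqref{eq:DGI} nor \eqref{eq:CIP} exceeds $1/6$. The simulations in \cite{CIP} instead point to $(1-\beta)/2$, which would continue the rate known for drifts of positive regularity.

We show that the correct exponent is
\[
\rho:=\tfrac12-\beta .
\]
It is attained by the scheme $X^m$ of \cite{DGI,CIP} when the mollification time equals the time step. For every $p>1$ we prove in Theorem \ref{thm:upper} that
\begin{equation}\label{eq:intro}
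\sup_t\E|X_t-X^m_t|+\E\sup_t|X_t-X^m_t|^p\le C_p\,m^{-\rho},\qquad \E\sup_t|X_t-X^m_t|\le Cm^{-\rho}\log m .
\end{equation}
If the scheme uses time averages of the drift, no regularity in time is needed. Theorem \ref{thm:lower} shows that no method on a fixed grid, or with step-size control, improves any of these bounds by more than a constant factor. In particular the rate $(1-\beta)/2$ is false in general. For drifts in $B^{-s}_{q,\infty}$ the optimal exponent is $1-s-1/(q\wedge2)$, in the whole range $0<s<1/2$, $q>1/(1-s)$ (Corollary \ref{cor:besov}). This range contains all the exponents of the one-dimensional theory in \cite{FIR}. We also find that the rate of Gy\"ongy and R\'asonyi \cite{GR} for H\"older diffusion coefficients is sharp, even under uniform ellipticity.

The exponent has a simple heuristic explanation. Put $h=1/m$. A Zvonkin transformation replaces the singular drift by a $(1-\beta)$-H\"older diffusion coefficient. The unobserved part of $W$ then feeds noise of variance $h^{1-\beta}$ per unit time into the error, and this alone would give the rate $(1-\beta)/2$. However, two solutions at distance $z$ also separate with variance $|z|^{2-2\beta}$ per unit time. As a result the error spends a positive fraction of time at scale $\sqrt h$ and makes rare excursions to scale one. Its local time at zero, which governs the $L^1$-error, is of order $h^{1-\beta}/\sqrt h=h^\rho$.

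The earlier proofs estimate the mollification error and the discretisation error separately. We compare the scheme directly with the singular equation, through a time-discretised Zvonkin transformation whose one-step defect is a commutator. The passage to an $L^1$-bound uses a smoothed absolute value, in the manner of Yamada and Watanabe and of \cite{GR}; it plays the role of the local time estimate in \cite{DGI}. For the lower bound we use the coupling of noise introduced by M\"uller-Gronbach and Yaroslavtseva \cite{MGY}. Weierstrass functions were combined with this coupling, for drifts of positive regularity, by Ellinger, M\"uller-Gronbach and Yaroslavtseva \cite{EMGY}. The new feature in our setting is the amplification of the error across all scales between $\sqrt h$ and $1$.

We mention some further related work. For drifts of H\"older or Sobolev regularity $s\in(0,1)$, the rate $(1+s)/2$ is obtained, up to an arbitrarily small loss, in \cite{BDG,DGL}; lower bounds are in \cite{EMGY}. L\^e and Ling \cite{LL} obtain the rate $1/2$, up to a logarithm, for integrable drifts with spatial exponent at least $2$. Gouden\`ege, Haress and Richard \cite{GHR} treat distributional drifts with fractional noise rougher than Brownian motion. Weak errors for distributional drifts and stable noise of index less than $2$ are studied in \cite{FIM,HW,JM}. For H\"older--Zygmund drifts, the weak rate in \cite{FIM} formally tends to $\rho$ as the index tends to $2$. Results on pathwise uniqueness in dimension one can be found in \cite{BC,BM,CIP}. Hess-Childs and Rowan \cite{HR} show that it fails in dimension two for every $\beta\in(0,1/2)$, so our results have no analogue there.

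Section \ref{sec:setting} fixes the notation and describes the scheme. Section \ref{sec:main} states the results and derives them from two propositions. Virtual solutions are constructed in Section \ref{sec:virtual}, and the two propositions are proved in Sections \ref{sec:upper} and \ref{sec:lower}. An appendix contains the estimates for the heat semigroup.

\section{Setting and numerical scheme}\label{sec:setting}

\subsection{Notation}
We write $\nabla$ for the spatial derivative and $P_\tau$ for convolution with the centred Gaussian density $p_\tau$ of variance $\tau$. We use the uniformly local norms
\[
|f|_r:=\sup_{z\in\R}\|f\|_{L^r(z,z+1)},\qquad r\in\{1,2,\infty\}.
\]
They are translation invariant, $P_\tau$ is a contraction for each of them, and $|fv|_1\le|f|_2|v|_2$. For $s,\theta\in(0,1)$, let $\cN^{-s}$ and $\cN^\theta$ be the spaces of tempered distributions $f$ and of functions $v$ for which
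\[
\nn{f}{-s}:=\sup_{0<\tau\le1}\tau^{s/2}|P_\tau f|_2,\qquad
\nn{v}{\theta}:=|v|_2+\sup_{y\ne0}\frac{|v(\cdot+y)-v|_2}{|y|^{\theta}}
\]
are finite. The Besov norm of $B^{-s}_{q,\infty}$ is equivalent to $\sup_{\tau\le1}\tau^{s/2}\|P_\tau f\|_{L^q}$; see \cite[Section 2.6.4]{Tri}. H\"older's inequality for $q\ge2$, and Young's inequality for $q<2$, therefore give
\begin{equation}\label{eq:emb}
H^{-s}_q\subset B^{-s}_{q,\infty}\subset\cN^{-\beta}\quad\text{with}\quad\beta=s+\tfrac1{q\wedge2}-\tfrac12 .
\end{equation}
We set $\osc_\delta v(y):=\sup_{|z|\le\delta}|v(y+z)-v(y)|$. The following estimates are proved in Appendix \ref{app}.

\begin{lemma}\label{lem:heat}
Let $\tau\in(0,1]$, $s,\theta\in(0,1)$, $\beta\in(0,1/2)$ and $j\ge0$.
\begin{enumerate}
\item[(a)] For $r\le r'$ in $\{1,2,\infty\}$ we have $|\nabla^jP_\tau f|_{r'}\le C\tau^{-j/2-(1/r-1/r')/2}|f|_r$. In particular $\nn{f}{-1/2}\le C|f|_1$. If $\nn f{-s}\le1$, then
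\begin{gather*}
|\nabla^jP_\tau f|_2\le C\tau^{-(j+s)/2},\qquad|\nabla^jP_\tau f|_\infty\le C\tau^{-(j+s)/2-1/4},\\
\nn{\nabla P_\tau f}{\theta}\le C\tau^{-(1+s+\theta)/2}.
\end{gather*}
\item[(b)] If $\nn v\theta\le1$, then $|v-P_\tau v|_2\le C\tau^{\theta/2}$. If also $\theta>1/2$, then $v$ is bounded and $(\theta-\frac12)$-H\"older continuous, with norm at most $C$, and $|\osc_\delta v|_2\le C\delta^\theta$ for all $\delta>0$.
\item[(c)] Let $\theta>\beta$, $\nn f{-\beta}\le1$ and $\nn v\theta\le1$. Then the product $fv:=\lim_{\sigma\downarrow0}vP_\sigma f$ exists as a tempered distribution, and
\begin{equation}\label{eq:comm}
|P_\tau(fv)-vP_\tau f|_1\le C\tau^{(\theta-\beta)/2}.
\end{equation}
Moreover, $\nn{fv}{-\beta}\le C$ if $\theta>1/2$, and $\nn{fv}{-1/2}\le C$ if $\theta<1/2$.
\end{enumerate}
\end{lemma}

\subsection{The scheme and the competing methods}
Let $h=1/m$, $t_k=kh$, and $k(t)=\lfloor t/h\rfloor$. Given distributions $b_0,\dots,b_{m-1}$ that represent the drift on the successive steps, put $a_k:=P_hb_k$ and define $X^m_0=x$ and
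\begin{equation}\label{eq:scheme}
X^m_t=X^m_{t_k}+(t-t_k)\,a_k(X^m_{t_k})+W_t-W_{t_k},\qquad t\in[t_k,t_{k+1}].
\end{equation}
The basic choice of $b_k$ is the time average $\bar b_k:=h^{-1}\int_{t_k}^{t_{k+1}}b(s)\,\di s$. The values $X^m_{t_k}$ depend only on the values of $W$ on the grid. Our lower bounds concern the following class of methods.

\begin{definition}\label{def:method}
A \emph{sequential method of cost $m$} observes $W$ at nodes $\tau_1<\dots<\tau_\nu$ in $(0,1]$, with $\E\nu\le m$. The first node is deterministic. The decision to stop after $\tau_i$, and otherwise the node $\tau_{i+1}$, are measurable functions of $W_{\tau_1},\dots,W_{\tau_i}$. The output is a continuous path $\widehat X$, which is an arbitrary measurable function of the observations. The method is \emph{non-adaptive} if $\nu$ and the nodes are deterministic. A method may depend on $b$ in any way.
\end{definition}

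\section{Main results}\label{sec:main}

\begin{assumption}\label{ass:b}
We have $\beta\in(0,1/2)$, the map $t\mapsto b(t)$ is weakly measurable, and $\nn{b(t)}{-\beta}\le M$ for all $t\in[0,1]$.
\end{assumption}

\begin{assumption}\label{ass:bk}
With $\rho=\frac12-\beta$, we have $|P_{h/2}(b_k-\bar b_k)|_2\le Mh^\rho$ for all $k$.
\end{assumption}

\noindent\textbf{Examples.} Assumption \ref{ass:bk} is trivial for $b_k=\bar b_k$. After enlarging $M$, it also holds in the following two cases.

(i) Suppose that $b$ is $\kappa$-H\"older continuous in time with values in $\cN^{-\beta}$, where $\kappa\ge(1-\beta)/2$. Then $b_k=b(t_k)$ is admissible, because $h^{\kappa-\beta/2}\le h^\rho$. This is the scheme of \cite{CIP} with mollification time $h$.

(ii) In the setting of \cite{DGI}, the truncated Haar series $b^N$ satisfies $\|b^N(t)-b(t)\|_{H^{-\beta'}_2}\le C2^{-cN}$ for some $\beta'<1/2$ and $c>0$, by \cite[Proposition 3.3]{DGI}. Hence $b_k=e^{-h}b^N(t_k)$ is admissible when $N$ is a large enough multiple of $\log m$. This is the scheme of \cite{DGI} with mollification time $h$.
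\medskip

Virtual solutions are defined in Section \ref{sec:virtual}. Constants denoted by $C$, $c$ or $h_0$ are positive and depend only on $\beta$, $M$ and the auxiliary parameter $\lambda$ of that section, which can be fixed in terms of $\beta$ and $M$. Constants $C_p$ also depend on $p$. The upper bounds rest on the following estimate, proved in Section \ref{sec:upper}.

\begin{proposition}\label{pr:upper}
Let Assumptions \ref{ass:b} and \ref{ass:bk} hold, and let $X$ be a virtual solution with respect to a filtration $(\cF_t)$. There is $h_0$ such that the following hold for $h\le h_0$.
\begin{enumerate}
\item[(i)] If the scheme is started at time $t_j$ from any $\cF_{t_j}$-measurable value, then
\[
\E\big[|X_t-X^m_t|\,\big|\,\cF_{t_j}\big]\le C\big(|X_{t_j}-X^m_{t_j}|+h^\rho\big),\qquad t\in[t_j,1].
\]
\item[(ii)] If it is started from $x$ at time $0$, then $\sup_t|X_t-X^m_t|\le C(\Gamma+\sup_t|N_t|)$. Here $\|\Gamma\|_{L^p(\Omega)}\le C_ph^\rho$ for all $p<\infty$, and $N$ is an It\^o integral against $W$, with integrand bounded by $C$, such that $\E|N_1|\le Ch^\rho$.
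\end{enumerate}
\end{proposition}

\begin{theorem}\label{thm:upper}
Under Assumption \ref{ass:b}, equation \eqref{eq:sde} has a pathwise unique virtual solution $X$, and $X$ is adapted to the Brownian filtration. If Assumption \ref{ass:bk} also holds, then for all $m\ge2$ and $p>1$,
\begin{align}
\sup_{0\le t\le1}\E|X_t-X^m_t|&\le Cm^{-\rho},\label{eq:U1}\\
\E\sup_{0\le t\le1}|X_t-X^m_t|^p&\le C_p\,m^{-\rho},\label{eq:U2}\\
\E\sup_{0\le t\le1}|X_t-X^m_t|&\le Cm^{-\rho}\log m.\label{eq:U3}
\end{align}
\end{theorem}

\begin{proof}
Section \ref{sec:virtual} provides a virtual solution on some stochastic basis. Let $X$ be any such solution. The finitely many $m$ with $h>h_0$ can be absorbed into the constants, so let $h\le h_0$. Then \eqref{eq:U1} is Proposition \ref{pr:upper}(i).

Put $N^*=\sup_t|N_t|$. Doob's inequality gives $\P(N^*\ge r)\le Ch^\rho/r$ for $r>0$. Integrating, we get $\E[(N^*)^p;N^*<1]\le C_ph^\rho$ for $p>1$. Next apply the Burkholder--Davis--Gundy inequality after the first time at which $|N|=1$. This gives
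\[
\E[(N^*)^p;N^*\ge1]\le C_p\P(N^*\ge1)\le C_ph^\rho ,
\]
and \eqref{eq:U2} follows. For \eqref{eq:U3} we use $\E N^*\le h^\rho+\int_{h^\rho}^1Ch^\rho r^{-1}\di r+\E(N^*)^2$.

Taking $b_k=\bar b_k$, we see that every virtual solution is the limit of the same sequence of adapted functionals of $W$. This gives strong existence and pathwise uniqueness, and it shows that $X$ does not depend on $\lambda$.
\end{proof}

\begin{corollary}\label{cor:moll}
Let $X^{(\eps)}$ be the classical solution of \eqref{eq:sde} with the bounded Lipschitz drift $P_\eps b$. Then $\E\sup_t|X^{(\eps)}_t-X_t|^2\to0$ as $\eps\to0$.
\end{corollary}

\begin{proof}
For the drift $P_\eps b$ the scheme converges both to the classical and to the virtual solution, so these coincide. If $\eps\le h^2$, then $|P_{h/2}(P_\eps\bar b_k-\bar b_k)|_2\le C\eps h^{-1-\beta/2}\le Ch^\rho$. Thus $b_k=P_\eps\bar b_k$ is admissible for both $b$ and $P_\eps b$, and we apply \eqref{eq:U2} twice.
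\end{proof}

We now define the drifts used for the lower bounds. Let $d\in\{0,1\}$ and $\alpha=\rho+d/2$, and put
\[
w(y)=\sum_{j\ge0}2^{-j\alpha}\cos(2^jy)\quad\text{if }d=1,\qquad w(y)=(y\vee0)^\alpha\quad\text{if }d=0.
\]
In both cases $w$ is $\alpha$-H\"older continuous. Fix a smooth function $\zeta$, supported in $[-3,3]$ and equal to $1$ on $[-2,2]$. Set
\begin{equation}\label{eq:drift}
g=1+\eps_0\zeta w,\qquad b^{[d]}=-\tfrac12\nabla\log g,
\end{equation}
where $\eps_0>0$ is small enough that $\frac12\le g\le\frac32$. The $L^q$-norm of $\log g(\cdot+y)-\log g$ is $O(|y|^\alpha)$ if $d=1$. It is $O(|y|^{\alpha+1/q})$ if $d=0$ and $\alpha+1/q<1$. Hence
\begin{equation}\label{eq:member}
b^{[1]}\in B^{-\beta}_{q,\infty}\ \text{ for }1\le q\le\infty,\qquad b^{[0]}\in B^{-(1-\rho-1/q)}_{q,\infty}\ \text{ for }q>\tfrac1{1-\rho}.
\end{equation}
Taking $q=2$, we see that both drifts satisfy Assumption \ref{ass:b}. The next proposition is proved in Section \ref{sec:lower}.

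\begin{proposition}\label{pr:lower}
Let $x=0$, $b=b^{[d]}$ and $m\ge2$. Consider a sequential method of cost $m$, assumed non-adaptive if $d=0$. On an extension of the probability space there is a Brownian motion $\tW$, on which the method has the same output as on $W$, such that the solution $\tX$ driven by $\tW$ satisfies
\[
\P\big(|X_1-\tX_1|\ge c\big)\ge cm^{-\rho},\qquad\E\sup_t|X_t-\tX_t|\ge cm^{-\rho}\log m .
\]
The constant $c>0$ depends only on $b$.
\end{proposition}

\begin{theorem}\label{thm:lower}
Let $\beta\in(0,1/2)$, $x=0$ and $b=b^{[1]}$. There is $c>0$ such that, for every $m\ge2$, the output $\widehat X$ of every sequential method of cost $m$ satisfies
\begin{equation}\label{eq:L}
\P\big(|X_1-\widehat X_1|\ge c\big)\ge cm^{-\rho},\qquad\E\sup_{0\le t\le1}|X_t-\widehat X_t|\ge cm^{-\rho}\log m .
\end{equation}
In particular $\E|X_1-\widehat X_1|^p\ge c^{p+1}m^{-\rho}$ for all $p\ge1$. The same holds for $b=b^{[0]}$ and every non-adaptive method.
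\end{theorem}

\begin{proof}
The pairs $(X,\widehat X)$ and $(\tX,\widehat X)$ have the same law, and $|X_t-\tX_t|\le|X_t-\widehat X_t|+|\tX_t-\widehat X_t|$. So \eqref{eq:L} follows from Proposition \ref{pr:lower}, with $c/2$ in place of $c$.
\end{proof}

The piecewise linear interpolation of $(X^m_{t_k})_k$ is a non-adaptive method of cost $m$. Its uniform distance from $X^m$ is $O(\sqrt{h\log m})$ in every $L^p(\Omega)$, so it also satisfies \eqref{eq:U1}--\eqref{eq:U3}. The two theorems therefore match. Combining them with \eqref{eq:emb} and \eqref{eq:member}, and taking $d=1$ for $q\ge2$ and $d=0$ for $q<2$, we obtain the following.

\begin{corollary}\label{cor:besov}
Let $0<s<1/2$ and $1/(1-s)<q\le\infty$, and put $\rho=1-s-1/(q\wedge2)$. For every bounded, weakly measurable $b:[0,1]\to B^{-s}_{q,\infty}$, the scheme with $b_k=\bar b_k$ satisfies \eqref{eq:U1}--\eqref{eq:U3}. There is a time-independent, compactly supported $b\in B^{-s}_{q,\infty}$ for which \eqref{eq:L} holds for all non-adaptive methods, and for all sequential methods if $q\ge2$.
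\end{corollary}

\begin{remark}\leavevmode
\begin{itemize}
\item Under the assumptions of \cite{DGI} or \cite{CIP} we obtain the rate $\frac12-\beta$. In the setting of \cite{DGI} this always exceeds $1/4$. No larger exponent is possible in either setting, since $b^{[1]}$ built with any $\beta'<\beta$ satisfies both sets of assumptions.
\item For $q\in(1,2)$ we have $L^q\subset\cN^{-(1/q-1/2)}$, so drifts bounded in $L^q$ have rate $1-1/q$. On deterministic grids this exponent cannot be increased, because $b^{[0]}\in L^q$ whenever $\rho>1-1/q$.
\item Let $d=1$ and $S(y)=\int_0^yg$. By Lemma \ref{lem:one} below, $Y=S(X)$ solves $\di Y=\sigma(Y)\di W$, where $\sigma=g\circ S^{-1}$ is $\alpha$-H\"older and has values in $[\frac12,\frac32]$. By Theorem \ref{thm:lower}, no sequential method approximates $Y_1$ in $L^1$ with error $o(m^{-(\alpha-1/2)})$. The Euler rate $\alpha-\frac12$ of \cite{GR} is thus optimal for every $\alpha\in(\frac12,1)$.
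\item Our lower bounds do not cover methods that go back and adaptively refine earlier time intervals. For $q<2$ they do not cover adaptive step sizes. We do not know the optimal rates for these classes.
\end{itemize}
\end{remark}

\section{Background on virtual solutions}\label{sec:virtual}

Following \cite{FIR}, we consider the equation $\partial_tu+\frac12\nabla^2u+b\nabla u-\lambda u=-b$ with $u(1)=0$, in the mild form
\begin{equation}\label{eq:mild}
u(t)=\int_t^1P_{s-t}F(s)\,\di s,\qquad F:=b\,(1+\nabla u)-\lambda u .
\end{equation}
We need the endpoint regularity of $\nabla u$ under Assumption \ref{ass:b}, so we include the construction.

\begin{lemma}\label{lem:pde}
For $\lambda\ge\lambda_0(\beta,M)$, equation \eqref{eq:mild} has a solution such that $u$ and $\nabla u$ are bounded and jointly continuous and, for all $s,t\in[0,1]$,
\[
|\nabla u(t)|_\infty\le\tfrac12,\qquad\nn{\nabla u(t)}{1-\beta}+\nn{F(t)}{-\beta}\le C,\qquad|u(t)-u(s)|_\infty\le C|t-s|^{1/2}.
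\]
\end{lemma}

\begin{proof}
Fix $\theta\in(\frac12,1-\beta)$. On measurable functions $v$ with $\sup_t\nn{v(t)}\theta<\infty$, consider the affine map
\[
\mathcal Tv(t)=\int_t^1e^{-\lambda(s-t)}\nabla P_{s-t}\big[b(s)(1+v(s))\big]\di s .
\]
By Lemma \ref{lem:heat}(a),(c), its Lipschitz constant and the norm of $\mathcal T0$ are $O(\lambda^{-(1-\beta-\theta)/2})$, with an implied constant depending only on $\beta$, $\theta$ and $M$. For large $\lambda$ it has a unique fixed point $v$, and $|v|_\infty\le\frac12$ by Lemma \ref{lem:heat}(b). Define $u$ by the same integral without $\nabla$. Then $u$ is bounded, $\nabla u=v$ and $\nn{F(t)}{-\beta}\le C$. Fubini's theorem gives \eqref{eq:mild}.

Lemma \ref{lem:heat}(a) now gives
\[
|\nabla u(t,\cdot+y)-\nabla u(t)|_2\le C\int_0^\infty\tau^{-(1+\beta)/2}\min\{1,|y|\tau^{-1/2}\}\,\di\tau=C|y|^{1-\beta}.
\]
Finally, for $s<t$ and $j\in\{0,1\}$, we get from \eqref{eq:mild} that
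\[
|\nabla^ju(s)-P_{t-s}\nabla^ju(t)|_\infty\le C(t-s)^{3/4-(j+\beta)/2}.
\]
Since $u(t)$ is Lipschitz and $\nabla u(t)$ is H\"older, uniformly in $t$, the regularity in time follows.
\end{proof}

Put $\varphi(t,y)=y+u(t,y)$, so that $\frac12\le\nabla\varphi\le\frac32$. A \emph{virtual solution} of \eqref{eq:sde} is a continuous adapted process $X$, on a stochastic basis carrying a Brownian motion $W$, such that $Y_t:=\varphi(t,X_t)$ satisfies
\begin{equation}\label{eq:Y}
Y_t=\varphi(0,x)+\lambda\int_0^tu(s,X_s)\,\di s+\int_0^t\big(1+\nabla u(s,X_s)\big)\di W_s .
\end{equation}
Viewed as an SDE for $Y$, this has bounded continuous coefficients. It therefore has a weak solution \cite{SV}.

\begin{remark}
For $\beta'\in(\beta,1-\theta)$ we have $P_\eps b(t)\to b(t)$ in $\cN^{-\beta'}$, uniformly in $t$. The contraction estimate then shows that, for large $\lambda$, the function $u$ is the limit of the solutions associated with $P_\eps b$. The same is true of the functions used in \cite{FIR,IR}. So the definition above agrees with theirs whenever both apply.
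\end{remark}

\section{Convergence rate of the scheme}\label{sec:upper}

In this section we prove Proposition \ref{pr:upper}. Write $x_k=X^m_{t_k}$ and $\Theta_k(y)=y+ha_k(y)$, so that $x_{k+1}=\Theta_k(x_k)+W_{t_{k+1}}-W_{t_k}$. The assumptions and Lemma \ref{lem:heat}(a) give
\begin{equation}\label{eq:ak}
\nn{a_k}{-\beta}\le C,\qquad|a_k|_2\le Ch^{-\beta/2},\qquad h|a_k|_\infty\le C\sqrt h,\qquad h|\nabla a_k|_\infty\le Ch^{\rho/2}.
\end{equation}
We take $h_0$ so small that $\frac12\le\nabla\Theta_k\le\frac32$. Then $|f\circ\Theta_k|_1\le4|f|_1$ for all $f$.

The defects of the scheme will be small only in the norm $|\cdot|_1$. We therefore begin with an occupation estimate.

\begin{lemma}\label{lem:occ}
If $h_0$ is small enough, then for all $h\le h_0$, all $j$, and all measurable $f_k\ge0$,
\[
\E\Big[\sum_{k=j+1}^{m}hf_k(x_k)\,\Big|\,\cF_{t_j}\Big]\le C\max_k|f_k|_1 .
\]
\end{lemma}

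\begin{proof}
By the Markov property it is enough to treat $j=0$ and an arbitrary deterministic $x_0$. For $\mu\ge1$ let
\[
\Lambda=\sup\Big|\sum_{k=1}^mhe^{-\mu t_k}\E f_k(x_k)\Big|,
\]
where the supremum is over functions, of either sign, with $|f_k|_1<\infty$ and $\nn{f_k}{-1/2}\le1$. We have $\Lambda<\infty$, because $\E f_k(x_k)=\E(P_hf_k)(\Theta_{k-1}(x_{k-1}))$ and $|P_hf_k|_\infty\le Ch^{-1/2}$.

Given such functions, put $w_k=\sum_{i=k+1}^mhe^{-\mu(t_i-t_k)}P_{t_i-t_k}f_i$. Then $w_m=0$ and $w_k=e^{-\mu h}P_h(w_{k+1}+hf_{k+1})$. Telescoping gives
\begin{equation}\label{eq:duh}
\sum_{k=1}^mhe^{-\mu t_k}\E f_k(x_k)=w_0(\Theta_0(x_0))+\sum_{k=1}^{m-1}e^{-\mu t_k}\E\big[(w_k\circ\Theta_k-w_k)(x_k)\big].
\end{equation}
Fix $\theta\in(\beta,\frac12)$. By Lemma \ref{lem:heat}(a), with constants independent of $\mu$,
\[
|w_k|_\infty\le C,\qquad\nn{\nabla w_k}\theta\le C\mu^{-(1/2-\theta)/2},\qquad|\nabla^2w_k|_\infty\le Ch^{-1/2}.
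\]
Taylor's formula gives $w_k\circ\Theta_k-w_k=h(a_k\nabla w_k+e_k)$, where $|e_k|_1\le h|a_k|_2^2|\nabla^2w_k|_\infty\le Ch^\rho$. By Lemma \ref{lem:heat}(a),(c),
\[
\nn{a_k\nabla w_k+e_k}{-1/2}\le C\big(\mu^{-(1/2-\theta)/2}+h^\rho\big).
\]
So \eqref{eq:duh} yields $\Lambda\le C+C(\mu^{-(1/2-\theta)/2}+h^\rho)\Lambda$. For large $\mu$ and small $h_0$ we get $\Lambda\le C$. The claim follows because $\nn f{-1/2}\le C|f|_1$.
\end{proof}

Next we discretise \eqref{eq:mild} by a rectangle rule, keeping the exact source term $F$. Let $F_k=\int_{t_k}^{t_{k+1}}F(s)\,\di s$ and
\[
V_k(t)=\sum_{i=k+1}^{m-1}P_{t_{i+1}-t}F_i,\qquad t\in[t_k,t_{k+1}].
\]
Each $V_k$ is smooth and solves the backward heat equation. Moreover,
\begin{equation}\label{eq:match}
V_{k-1}(t_k)=V_k(t_k)+P_hF_k .
\end{equation}

\begin{lemma}\label{lem:V}
For $t\in[t_k,t_{k+1}]$ we have
\begin{gather*}
|u(t)-V_k(t)|_\infty\le C\sqrt h,\qquad|\nabla V_k(t)|_\infty\le C,\qquad|\nabla^2V_k(t)|_\infty\le Ch^{-1/4-\beta/2},\\
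|\nabla u(t)-\nabla V_k(t)|_2+|\nabla u(t)-\nabla V_k(t_k)|_2\le Ch^{(1-\beta)/2}.
\end{gather*}
\end{lemma}

\begin{proof}
With $\bar s=t_{k(s)+1}$ we have
\[
u(t)-V_k(t)=\int_t^{t_{k+1}}P_{s-t}F(s)\,\di s+\int_{t_{k+1}}^1(P_{s-t}-P_{\bar s-t})F(s)\,\di s .
\]
Let $j\in\{0,1\}$ and $r\in\{2,\infty\}$, and put $\gamma=\frac{j+\beta}2+\frac14-\frac1{2r}\in(0,1)$. Lemma \ref{lem:heat}(a) and the identity $\partial_\tau P_\tau=\frac12\nabla^2P_\tau$ give
\[
|\nabla^j(u(t)-V_k(t))|_r\le C\int_0^\infty\tau^{-\gamma}\min\{1,h/\tau\}\,\di\tau=Ch^{1-\gamma}.
\]
Also $|\nabla^2V_k(t)|_\infty\le C\sum_{i\ge1}h(ih)^{-5/4-\beta/2}$. For the remaining bound write
\[
\nabla u(t)-\nabla V_k(t_k)=(I-P_{t-t_k})\nabla u(t)+P_{t-t_k}\big(\nabla u(t)-\nabla V_k(t)\big),
\]
and apply Lemma \ref{lem:heat}(b) with $\theta=1-\beta$.
\end{proof}

The one-step defect $D_k$ and its remainder $R_k$ are defined by
\begin{equation}\label{eq:D}
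D_k:=ha_k+V_k(t_k)\circ\Theta_k-V_k(t_k)-P_hF_k=:\lambda\int_{t_k}^{t_{k+1}}P_hu(s)\,\di s+hR_k .
\end{equation}

\begin{lemma}\label{lem:defect}
We have $|D_k|_\infty+h|R_k|_\infty\le C\sqrt h$ and $|R_k|_1\le Ch^\rho$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:ak}, Lemma \ref{lem:V} and $|P_hF_k|_\infty\le Ch^{3/4-\beta/2}$. For the second we expand $V_k(t_k)\circ\Theta_k$ and insert the definition of $F$. This gives
\begin{align*}
R_k={}&(a_k-P_h\bar b_k)\big(1+\nabla V_k(t_k)\big)+\frac1h\int_{t_k}^{t_{k+1}}P_hb(s)\,\big(\nabla V_k(t_k)-\nabla u(s)\big)\di s\\
&+\frac1h\int_{t_k}^{t_{k+1}}\big[\nabla u(s)P_hb(s)-P_h\big(b(s)\nabla u(s)\big)\big]\di s+e_k,
\end{align*}
where $|e_k|\le ha_k^2|\nabla^2V_k(t_k)|_\infty$ pointwise. We estimate the four terms in the norm $|\cdot|_1$. The first is $O(h^\rho)$ by Assumption \ref{ass:bk}. The second is $O(h^{-\beta/2}h^{(1-\beta)/2})=O(h^\rho)$ by Lemma \ref{lem:V}. The third is $O(h^\rho)$ by \eqref{eq:comm} with $\theta=1-\beta$. The last is $O(h^{1-\beta}h^{-1/4-\beta/2})=O(h^{3\rho/2})$.
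\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:upper}]
We take $j=0$ and allow $X_0$ and $x_0$ to be different deterministic points. The proof of (i) for general $j$ is the same, with all expectations conditioned on $\cF_{t_j}$.

\emph{Step 1: the transformed scheme.} For $t\in[t_k,t_{k+1}]$ put
\[
\xi_t=\Theta_k(x_k)+W_t-W_{t_k},\qquad Y^m_t=\xi_t+V_k(t,\xi_t)-\frac{t_{k+1}-t}h\,D_k(x_k).
\]
The process $\xi$ jumps at the grid points. The process $Y^m$ is continuous: by \eqref{eq:match} and \eqref{eq:D}, both definitions of $Y^m_{t_k}$ give $x_k+V_{k-1}(t_k,x_k)$. It\^o's formula yields
\[
\di Y^m_t=h^{-1}D_k(x_k)\,\di t+\big(1+\nabla V_k(t,\xi_t)\big)\di W_t .
\]
Let $Z=Y-Y^m$. We have $|\xi_t-X^m_t|+|Y^m_t-\varphi(t,\xi_t)|\le C\sqrt h$, and hence
\begin{equation}\label{eq:compare}
|X_t-\xi_t|+|X_t-X^m_t|\le C\big(|Z_t|+\sqrt h\big),\qquad|Z_0|\le C\big(|X_0-x_0|+\sqrt h\big).
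\end{equation}
By \eqref{eq:Y}, we can write $Z_t=Z_0+\int_0^t\mu_s\,\di s+N_t$, where on $[t_k,t_{k+1}]$
\[
\mu_t=\lambda u(t,X_t)-h^{-1}D_k(x_k),\qquad\di N_t=\big(\nabla u(t,X_t)-\nabla V_k(t,\xi_t)\big)\di W_t .
\]

\emph{Step 2: the drift.} By \eqref{eq:D}, \eqref{eq:compare} and the regularity of $u$,
\begin{equation}\label{eq:mu}
\begin{gathered}
\int_0^t|\mu_s|\,\di s\le C\int_0^t|Z_s|\,\di s+C\Gamma,\\
\Gamma:=\sqrt h+\int_0^1|W_s-W_{t_{k(s)}}|\,\di s+\sum_{k=0}^{m-1}h|R_k(x_k)| .
\end{gathered}
\end{equation}
Put $\eta_k=h|R_k(x_k)|$. Lemmas \ref{lem:occ} and \ref{lem:defect} give $\E[\sum_{k\ge i}\eta_k\,|\,\cF_{t_i}]\le Ch^\rho$ for every $i$; for the term $k=i$ we use the uniform bound. Now use Kac's moment argument: since $(\sum_k\eta_k)^l\le l!\sum_{k_1\le\dots\le k_l}\eta_{k_1}\cdots\eta_{k_l}$, successive conditioning gives $\E(\sum_k\eta_k)^l\le l!\,(Ch^\rho)^l$. Hence $\|\Gamma\|_{L^p(\Omega)}\le C_ph^\rho$ for all $p<\infty$.

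\emph{Step 3: the martingale near zero.} By \eqref{eq:compare}, on the event $\{|Z_t|\le\sqrt h\}$ the square of the integrand of $N$ is at most $G_t(\xi_t)$, where
\[
G_t=2\big(\osc_{C\sqrt h}\nabla u(t)\big)^2+2\big(\nabla u(t)-\nabla V_k(t)\big)^2 .
\]
Lemmas \ref{lem:heat}(b) and \ref{lem:V} give $|G_t|_\infty\le C$ and $|G_t|_1\le Ch^{1-\beta}$. We have $\E\int_{t_k}^{t_{k+1}}G_t(\xi_t)\,\di t=h\,\E f_k(x_k)$ with
\[
f_k=\Big(\frac1h\int_{t_k}^{t_{k+1}}P_{t-t_k}G_t\,\di t\Big)\circ\Theta_k,\qquad|f_k|_1\le Ch^{1-\beta}.
\]
Using the uniform bound for $k=0$ and Lemma \ref{lem:occ} for $k\ge1$, we obtain
\begin{equation}\label{eq:qv}
\E\int_0^1\one_{\{|Z_t|\le\sqrt h\}}\,\di\langle N\rangle_t\le Ch^{1-\beta}.
\end{equation}

\emph{Step 4: conclusion.} Define $\phi$ by $\phi(0)=\phi'(0)=0$ and $\phi''=h^{-1/2}\one_{[-\sqrt h,\sqrt h]}$. Then $|\phi'|\le1$ and $|z|-\sqrt h\le\phi(z)\le|z|$. The It\^o--Tanaka formula, together with \eqref{eq:mu} and \eqref{eq:qv}, gives
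\[
\E|Z_t|\le|Z_0|+Ch^\rho+Ch^{-1/2}h^{1-\beta}+C\int_0^t\E|Z_s|\,\di s .
\]
Gronwall's lemma yields $\E|Z_t|\le C(|Z_0|+h^\rho)$, and (i) follows from \eqref{eq:compare}.

If $X_0=x_0$, this bound and \eqref{eq:mu} give $\E|N_1|\le Ch^\rho$. Gronwall's lemma, applied pathwise with \eqref{eq:mu}, gives $\sup_t|Z_t|\le C(\Gamma+\sup_t|N_t|)$. This proves (ii).
\end{proof}

\section{Optimality of the rate}\label{sec:lower}

In this section we prove Proposition \ref{pr:lower}. Fix $d\in\{0,1\}$, let $b=b^{[d]}$ and $g$ be as in \eqref{eq:drift}, and recall that $\alpha=\rho+d/2$. Put $S(y)=\int_0^yg$, and define
\[
A=[-1,1],\quad\Psi(y)=(-1)\vee(y\wedge1)\quad\text{if }d=1;\qquad A=\{0\},\quad\Psi=\one_{[0,\infty)}\quad\text{if }d=0 .
\]
All constants depend only on $b$, unless indicated otherwise.

We use Aronson's theorem \cite{Aro} in the following form. If $a$ is smooth and $\frac14\le a\le4$, then for $t\le1$ the fundamental solution of $\partial_t=\frac12\nabla(a\nabla\,\cdot\,)$ lies between $C^{-1}t^{-1/2}e^{-C|y-z|^2/t}$ and $Ct^{-1/2}e^{-|y-z|^2/(Ct)}$, with an absolute constant $C$.

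\begin{lemma}\label{lem:one}
Let $X^y$ be the solution started from $y$, and let $U_t(y)=\E\Psi(X^y_t)$.
\begin{enumerate}
\item[(a)] We have $S(X^y_t)=S(y)+\int_0^tg(X^y_s)\,\di W_s$. The process $X^y$ is Markov in any filtration for which $W$ is a Brownian motion.
\item[(b)] For $t,r\in(0,1]$ we have $\P(|X^y_t|\le r)\le Cr/\sqrt t$ and $\P(|X^0_t|\le r)\ge cr$.
\item[(c)] For every $R>0$ there is $c_R>0$ such that $U_t(y)-U_t(z)\ge c_R(y-z)$ whenever $-R\le z\le y\le R$ and $t\in[\frac14,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The drift $P_\eps b$ equals $-\frac12\nabla\log g_\eps$, where $g_\eps=\exp(P_\eps\log g)$ is smooth, has values in $[\frac12,\frac32]$, and converges uniformly to $g$. We prove each statement for $g_\eps$, uniformly in $\eps$, and pass to the limit by Corollary \ref{cor:moll}. Let $S_\eps(y)=\int_0^yg_\eps$.

The identity in (a) is It\^o's formula for $S_\eps(X^{(\eps)})$. The Markov property follows from uniqueness in law for $\di Y=(g\circ S^{-1})(Y)\,\di W$; see \cite{SV}.

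In the coordinate $\int_0^y1/g_\eps$, the generator of $X^{(\eps)}$ is $\frac12\nabla(g_\eps^{-2}\nabla\,\cdot\,)$. Aronson's bounds give (b). They also show that $X^y_t$ has no atoms, which justifies the passage to the limit in $U_t$.

In the coordinate $S_\eps$, the function $U$ solves $\partial_tU=\frac12g_\eps^2\nabla^2U$. So $\nabla U$ solves the divergence-form equation with $a=g_\eps^2$. Its initial datum is a positive measure of mass at least $1$, supported in $[-2,2]$. Aronson's lower bound gives (c).
\end{proof}

The next lemma says that $g$ is rough at every small scale near $A$.

\begin{lemma}\label{lem:rough}
There are $c,r_1>0$ such that, whenever $0<r\le r_1$ and $\dist(y,A)\le r$,
\begin{gather}
\int_0^{r^2}\E|g(y\pm r+W_s)-g(y+W_s)|^2\,\di s\ge cr^{2+2\alpha},\label{eq:R1}\\
\E\operatorname{Var}\Big(\int_0^{r^2}g(y+W_s)\,\di W_s\,\Big|\,W_{r^2}\Big)\ge cr^{2+2\alpha}.\label{eq:R2}
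\end{gather}
\end{lemma}

\begin{proof}
Put $f_{y,r}(z)=r^{-\alpha}(g(y+rz)-g(y))$. By scaling, the left-hand sides equal $r^{2+2\alpha}$ times
\[
\int_0^1\E|f(W_s\pm1)-f(W_s)|^2\di s\qquad\text{and}\qquad\E\operatorname{Var}\Big(\int_0^1f(W_s)\,\di W_s\,\Big|\,W_1\Big),
\]
evaluated at $f=f_{y,r}$. The functions $f_{y,r}$ vanish at $0$ and are uniformly $\alpha$-H\"older. On such a family both functionals are continuous for locally uniform convergence. If the lemma fails, then by the Arzel\`a--Ascoli theorem one of the functionals vanishes at some $f=\lim_if_{y_i,r_i}$, where $r_i\to0$ and $\dist(y_i,A)\le r_i$.

In either case $f$ is $1$-periodic. This is clear for the first functional. If the second vanishes, then $\int_0^1f(W_s)\,\di W_s=\Phi(W_1)$ for some $\Phi$. Conditioning and It\^o's formula give $f=\nabla P_{1-s}\Phi$ for all $s\in(0,1)$. Thus $f$ is a stationary solution of the heat equation, so it is affine. Being globally $\alpha$-H\"older, it is constant.

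It remains to show that $f$ is not $1$-periodic. Since $\zeta=1$ on $[-2,2]$, the function $f/\eps_0$ is the limit of $f_i(z)=r_i^{-\alpha}(w(y_i+r_iz)-w(y_i))$. If $d=0$, the limit is $w(z+a)-w(a)$ for some $|a|\le1$, which is unbounded.

If $d=1$, choose a Schwartz function $\psi$ such that $\int e^{\mathrm i\xi z}\psi(z)\,\di z$ equals $1$ at $\xi=1$ and vanishes for $\xi\notin(\frac12,2)$. Choose $j_i\ge0$ with $\omega_i=2^{j_i}r_i\in(\frac12,1]$. Only the term $j_i$ of the series for $w$ contributes to the following integral, and so
\[
\Big|\int\big(f_i(z+1)-f_i(z)\big)\,\omega_i\psi(\omega_iz)\,\di z\Big|=\tfrac12\omega_i^{-\alpha}|e^{\mathrm i\omega_i}-1|\ge\sin\tfrac14 .
\]
The differences $f_i(\cdot+1)-f_i$ are uniformly bounded. By dominated convergence they cannot tend to zero pointwise.
\end{proof}

We now construct the coupling. Fix a method as in Proposition \ref{pr:lower}. Let $n=Lm$, where $L$ is a large multiple of $8$ to be chosen later, and from now on put $h=1/n$ and $t_k=kh$. Let $W^*$ be an independent Brownian motion, and let $\cG_k=\sigma(W_s,W^*_s:s\le t_k)$.

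Set $\chi_k=1$ if $(t_k,t_{k+1})$ contains no node of the method, and $\chi_k=0$ otherwise. The first node after $t_k$ is determined by the observations made up to time $t_k$. Hence $\chi_k$ is $\cG_k$-measurable. Also $\E\sum_k(1-\chi_k)\le m$.

Define $\tW_{t_k}=W_{t_k}$ for all $k$. If $\chi_k=0$, let $\tW=W$ on $[t_k,t_{k+1}]$. If $\chi_k=1$, obtain $\tW$ on this interval by replacing the Brownian bridge of $W$ by that of $W^*$. Given $\cG_k$, the increments of $\tW$ on $[t_k,t_{k+1}]$ are Brownian. Hence $\tW$ is a Brownian motion in the filtration $\cG_{k(t)}\vee\sigma(\tW_s:s\le t)$. It agrees with $W$ at every node. By induction, the method selects the same nodes on $\tW$ and returns the same output.

Let $\tX$ be the solution driven by $\tW$, and put
\[
Z_k=S(X_{t_k})-S(\tX_{t_k}),\qquad\delta_k=|X_{t_k}-\tX_{t_k}| .
\]
By Lemma \ref{lem:one}(a), $Z$ is a $(\cG_k)$-martingale with $Z_0=0$, and $\frac12\delta_k\le|Z_k|\le\frac32\delta_k$. The scheme with step $h$ has the same grid values for $W$ and $\tW$. This remains true if it is restarted at $t_k$ from $X_{t_k}$. For $L\ge1/h_0$, Theorem \ref{thm:upper} and Proposition \ref{pr:upper}(i) therefore give
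\begin{equation}\label{eq:Zup}
\E\max_k|Z_k|^p\le C_ph^\rho\quad(p>1),\qquad\E\big[|Z_n|\,\big|\,\cG_k\big]\le C\big(|Z_k|+h^\rho\big).
\end{equation}

Given constants $K\ge1$ and $r_0\le r_1\wedge\frac14$, we call the index $k$ \emph{active} in the following two cases:
\begin{enumerate}
\item[(I)] $\delta_k\le K\sqrt h$, $\chi_k=1$ and $\dist(X_{t_k},A)\le\sqrt h$, in which case we put $r_k=\sqrt h$;
\item[(II)] $K\sqrt h<\delta_k\le r_0$ and $\dist(X_{t_k},A)\le\delta_k$, in which case we put $r_k=\delta_k$.
\end{enumerate}
For active $k$ let $\ell_k=\lceil r_k^2/h\rceil$. We take $L\ge r_0^{-2}$, so that $r_k^2\le\ell_kh\le2r_k^2\le\frac18$. In case (I) the resampled bridge creates an error. In case (II) the roughness of $g$ amplifies the existing error.

\begin{lemma}\label{lem:block}
One can choose $K$, $r_0$ and $c\in(0,1)$ so that, whenever $k\le7n/8$ is active,
\[
\P\big(|Z_{k+\ell_k}-Z_k|\ge cr_k^{1+\alpha}\,\big|\,\cG_k\big)\ge c .
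\]
\end{lemma}

\begin{proof}
Condition on $\cG_k$, shift $t_k$ to time $0$, and restart both Brownian motions from $0$. Write $y$ and $\tilde y$ for the two starting points, $r=r_k$, $\tau=\ell_kh$, and $\|\cdot\|_p$ for the conditional $L^p$-norm. The increment in question is
\[
\Delta=\int_0^\tau g(X_s)\,\di W_s-\int_0^\tau g(\tX_s)\,\di\tW_s .
\]
We have $\|X_s-y\|_p+\|\tX_s-\tilde y\|_p\le C_p\sqrt s$ and $W_\tau=\tW_\tau$. Freezing the integrands at $g(y)$ and $g(\tilde y)$, we obtain
\begin{equation}\label{eq:L4}
\|\Delta\|_4\le C\sqrt\tau\,\big(|y-\tilde y|^\alpha+\tau^{\alpha/2}\big)\le CK^\alpha r^{1+\alpha}.
\end{equation}

Next, $S(X_s)-S(y)$ equals $g(y)(X_s-y)+O(|X_s-y|^{1+\alpha})$. It also equals $g(y)W_s+\int_0^s(g(X)-g(y))\,\di W$. Hence $\|X_s-y-W_s\|_2\le Cs^{(1+\alpha)/2}$, and likewise for $\tX$. With $J(z,B):=\int_0^\tau g(z+B_s)\,\di B_s$, it follows that
\begin{equation}\label{eq:freeze}
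\big\|\Delta-J(y,W)+J(\tilde y,\tW)\big\|_2\le Cr^{1+\alpha+\alpha^2},
\end{equation}
where $C$ does not depend on $K$.

In case (I) we have $\tau=h=r^2$, and $J(\tilde y,\tW)$ is a function of $W_h$ and $W^*$. So \eqref{eq:R2} gives $\|J(y,W)-J(\tilde y,\tW)\|_2\ge cr^{1+\alpha}$.

In case (II), \eqref{eq:R1} gives $\|J(y,W)-J(\tilde y,W)\|_2\ge cr^{1+\alpha}$. Both $J(\tilde y,W)$ and $J(\tilde y,\tW)$ are within $L^2$-distance $C\sqrt\tau\,h^{\alpha/2}\le CK^{-\alpha}r^{1+\alpha}$ of the same sum $\sum_ig(\tilde y+W_{t_i})(W_{t_{i+1}}-W_{t_i})$.

By \eqref{eq:freeze}, in both cases $\|\Delta\|_2\ge(c-CK^{-\alpha}-Cr_0^{\alpha^2})r^{1+\alpha}$. Fix $K$ large and $r_0$ small enough that the bracket is positive. The claim then follows from \eqref{eq:L4} and the Paley--Zygmund inequality.
\end{proof}

For $\gamma>0$, let $f_\gamma$ be the convex function with $f_\gamma(0)=f_\gamma'(0)=0$ and $f_\gamma''(z)=(|z|+\sqrt h)^{-\gamma}$. Since $0<2\rho<1$,
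\begin{equation}\label{eq:f}
f_{1+2\rho}(z)\le Ch^{-\rho}|z|,\qquad f_{2\rho}(z)\le C|z|^{1+2\beta}.
\end{equation}

\begin{lemma}\label{lem:sum}
Let $\gamma\in\{2\rho,1+2\rho\}$, and let $n_1\le7n/8$ be an integer. Let $H_k\ge0$ be $\cG_k$-measurable and vanish unless $k$ is active. Suppose that, whenever $k<n_1$ is active,
\begin{equation}\label{eq:H}
\E\Big[\sum_{i=k}^{k+\ell_k-1}H_i\,\Big|\,\cG_k\Big]\le Cr_k^{2+2\alpha-\gamma}.
\end{equation}
Then $\E\sum_{k<n_1}H_k\le C\,\E f_\gamma(Z_{n_1+n/8})$.
\end{lemma}

\begin{proof}
Let $k<n_1$ be active. Then $|Z_k|+\sqrt h\le Cr_k$, so $f_\gamma''\ge cr_k^{-\gamma}$ on $[Z_k-r_k,Z_k+r_k]$. The quantity $f_\gamma(Z_k+z)-f_\gamma(Z_k)-f_\gamma'(Z_k)z$ is non-negative, and it increases with $|z|$ on each half-line. The martingale property and Lemma \ref{lem:block} therefore give
\[
\E\big[f_\gamma(Z_{k+\ell_k})-f_\gamma(Z_k)\,\big|\,\cG_k\big]\ge cr_k^{2+2\alpha-\gamma}.
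\]
Define stopping indices by $k_0=0$ and, while $k_i<n_1$, by $k_{i+1}=k_i+\ell_{k_i}$ if $k_i$ is active and $k_{i+1}=k_i+1$ otherwise. In both cases
\[
\E\Big[\sum_{k=k_i}^{k_{i+1}-1}H_k\,\Big|\,\cG_{k_i}\Big]\le C\,\E\big[f_\gamma(Z_{k_{i+1}})-f_\gamma(Z_{k_i})\,\big|\,\cG_{k_i}\big].
\]
The last index lies between $n_1$ and $n_1+n/8$. We sum over $i$ and use that $f_\gamma(Z)$ is a submartingale.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:lower}]
\emph{Step 1: $\E|Z_{n/4}|\ge ch^\rho$.} Put
\[
\bar H_k=h^{(1+d)/2}\one_{\{\dist(X_{t_k},A)\le\sqrt h\}},\qquad H_k=\bar H_k\,\chi_k\,\one_{\{\delta_k\le r_0\}} .
\]
If $H_k\neq0$, then $k$ is active. For every $\cG_k$-measurable set $I$ of $\ell$ indices in $\{k,\dots,n\}$ we have
\begin{equation}\label{eq:Hbar}
\E\Big[\sum_{i\in I}\bar H_i\,\Big|\,\cG_k\Big]\le C(\ell h)^{(1+d)/2}.
\end{equation}
This is trivial for $d=1$. For $d=0$, Lemma \ref{lem:one}(b) bounds the left-hand side by $\sqrt h\,(1+C\sum_{i=1}^\ell i^{-1/2})$. Since $2+2\alpha-(1+2\rho)=1+d$, condition \eqref{eq:H} holds with $\gamma=1+2\rho$. Lemma \ref{lem:sum} and \eqref{eq:f} give
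\begin{equation}\label{eq:step1}
\E\sum_{k<n/8}H_k\le Ch^{-\rho}\,\E|Z_{n/4}| .
\end{equation}

By Lemma \ref{lem:one}(b), $\E\sum_{k<n/8}\bar H_k\ge c$. Two kinds of terms are removed in passing from $\bar H$ to $H$.

If $d=1$, the terms with $\chi_k=0$ contribute at most $hm=1/L$ in expectation. If $d=0$, these indices form a deterministic set of size at most $m$, so they contribute at most $CL^{-1/2}$ by \eqref{eq:Hbar}.

For the terms with $\delta_k>r_0$, apply \eqref{eq:Hbar} at the first such index. They contribute at most $C\P(\max_k\delta_k>r_0)$, which is at most $Ch^\rho$ by \eqref{eq:Zup}.

For large $L$, the left-hand side of \eqref{eq:step1} is therefore bounded below by a positive constant.

\emph{Step 2: the error is visible near $A$.} We claim that
\begin{equation}\label{eq:step2}
\E|\Psi(X_{t_k})-\Psi(\tX_{t_k})|\ge ch^\rho\qquad\text{for }n/2\le k\le n .
\end{equation}
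Fix such a $k$. For $i\le n/4$ put
\[
Q_i=\E\big[\Psi(X_{t_k})-\Psi(\tX_{t_k})\,\big|\,\cG_i\big]=U_{t_k-t_i}(X_{t_i})-U_{t_k-t_i}(\tX_{t_i}).
\]
By Lemma \ref{lem:one}(c), the martingales $Q$ and $Z$ have the same sign $\varsigma_i\in\{-1,0,1\}$ at each time. Since $\E[\varsigma_iZ_{i+1}]=\E|Z_i|$, and likewise for $Q$,
\begin{equation}\label{eq:tanaka}
\E|Z_{n/4}|=\sum_{i<n/4}\E\big[|Z_{i+1}|(1-\varsigma_i\varsigma_{i+1})\big],\qquad\E|Q_{n/4}|=\sum_{i<n/4}\E\big[|Q_{i+1}|(1-\varsigma_i\varsigma_{i+1})\big].
\end{equation}
Suppose that $|Z_{i+1}|(1-\varsigma_i\varsigma_{i+1})\ne0$. Then $X$ and $\tX$ meet during $[t_i,t_{i+1}]$, and $Z_{i+1}\ne Z_i$. Recall that $g=1$ outside $[-3,3]$ and that $W$ and $\tW$ have the same increment over the step. So, almost surely, one of the two paths visits $[-3,3]$ during the step.

Outside an event of probability $O(h^{4})$, both paths oscillate by at most $1$ on every step. In that case $X_{t_{i+1}}$ and $\tX_{t_{i+1}}$ lie in $[-5,5]$, and $|Q_{i+1}|\ge c|Z_{i+1}|$ by Lemma \ref{lem:one}(c). The exceptional event contributes $O(h)$ to the first sum in \eqref{eq:tanaka}, by the Cauchy--Schwarz inequality. Hence $\E|Q_{n/4}|\ge c\,\E|Z_{n/4}|-Ch$. Step 1 now gives \eqref{eq:step2} for large $L$.

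\emph{Step 3: errors of order one.} We now take
\[
H_k=h\,|\Psi(X_{t_k})-\Psi(\tX_{t_k})|\,\one_{\{K\sqrt h<\delta_k\le r_0\}} .
\]
If $H_k\ne0$, then the segment between $X_{t_k}$ and $\tX_{t_k}$ meets $A$, so $k$ is active. For active $k$ and $k\le i<k+\ell_k$ we have $\E[\delta_i\,|\,\cG_k]\le Cr_k$. The left-hand side of \eqref{eq:H} is therefore at most $Cr_k^{2+d}$, which is the required bound for $\gamma=2\rho$. Put $p=1+2\beta$. Lemma \ref{lem:sum} and \eqref{eq:f} give
\[
\E\sum_{k<7n/8}H_k\le C\,\E|Z_n|^p .
\]

For $k\ge n/2$, the event $\{\delta_k\le K\sqrt h\}$ contributes at most $C\sqrt h$ to the expectation in \eqref{eq:step2}. For $d=1$ this holds because $\Psi$ is Lipschitz, and for $d=0$ it follows from Lemma \ref{lem:one}(b). The event $\{\delta_k>r_0\}$ contributes at most $C\,\E|Z_k|^p\le C\,\E|Z_n|^p$. Summing over $n/2\le k<7n/8$, we get $ch^\rho-C\sqrt h\le C\,\E|Z_n|^p$. Since $\rho<\frac12$, this gives $\E|Z_n|^p\ge ch^\rho$ for large $L$.

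On the other hand, \eqref{eq:Zup} gives, for every $\eps>0$,
\[
\E|Z_n|^p\le\eps^{2\beta}\E|Z_n|+\big(\E|Z_n|^{2p}\,\P(|Z_n|>\eps)\big)^{1/2}\le C\eps^{2\beta}h^\rho+C\big(h^\rho\,\P(|Z_n|>\eps)\big)^{1/2}.
\]
Fixing $\eps$ small, we conclude that
\begin{equation}\label{eq:macro}
\P(|Z_n|>\eps)\ge ch^\rho .
\end{equation}

\emph{Step 4: the logarithm.} Let $h^\rho\le r\le\eps$, and let $\sigma$ be the first $k$ with $|Z_k|>r$. Put $Z^\sharp=\max_k|Z_{k+1}-Z_k|$. The increments of $Z$ are $O(\sqrt h)$ in every $L^l(\Omega)$, and $\rho<\frac12$. Hence $\E[Z^\sharp;Z^\sharp>h^\rho]\le Ch$. By \eqref{eq:macro} and the second bound in \eqref{eq:Zup},
\[
ch^\rho\le\E\big[|Z_n|;\sigma\le n\big]\le C\,\E\big[r+Z^\sharp+h^\rho;\sigma\le n\big]\le Cr\,\P(\sigma\le n)+Ch .
\]
For large $L$ this gives $\P(\max_k|Z_k|>r)\ge ch^\rho/r$. Integrating over $r\in[h^\rho,\eps]$, we get $\E\max_k|Z_k|\ge ch^\rho\log(1/h)$, again for large $L$.

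All the requirements on $L$ depend only on $b$. Since $h=1/(Lm)$ and $|Z_k|\le\frac32\delta_k$, the last estimate and \eqref{eq:macro} prove the proposition.
\end{proof}

\appendix
\section{Estimates for the heat semigroup}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:heat}]
(a) Split $\nabla^jp_\tau$ into its restrictions to unit intervals, apply Young's inequality to each piece, and sum using the Gaussian decay. This gives the first estimate. The next two follow by writing $P_\tau=P_{\tau/2}P_{\tau/2}$. The last follows from
\[
|\nabla P_\tau f(\cdot+y)-\nabla P_\tau f|_2\le\min\big\{2|\nabla P_\tau f|_2,\,|y|\,|\nabla^2P_\tau f|_2\big\}.
\]

(b) Minkowski's inequality gives $|v-P_\tau v|_2\le C\tau^{\theta/2}$. Since $\int\nabla p_\tau=0$, it also gives $|\nabla P_\tau v|_2\le C\tau^{(\theta-1)/2}$. By (a), for $j\ge1$,
\begin{equation}\label{eq:app}
|\nabla^jP_\tau v|_2\le C\tau^{(\theta-j)/2},\qquad|\nabla^jP_\tau v|_\infty\le C\tau^{(\theta-j)/2-1/4}.
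\end{equation}
Now integrate $\partial_\tau P_\tau v=\frac12\nabla^2P_\tau v$. For $\theta<\frac12$ we get $|P_\tau v|_\infty\le C\tau^{\theta/2-1/4}$. For $\theta>\frac12$ we get $|v|_\infty\le C$ and $|v-P_\tau v|_\infty\le C\tau^{\theta/2-1/4}$. Together with \eqref{eq:app}, the latter gives the H\"older bound.

For the oscillation we may assume $\delta\le1$. For smooth $f$,
\[
\sup_{|z|\le\delta}f(y+z)^2\le\int_{-\delta}^\delta\Big(\frac{f^2}{2\delta}+2|f\nabla f|\Big)(y+z)\,\di z ,
\]
so $|\osc_\delta f|_2^2\le C(|f|_2^2+\delta|f|_2|\nabla f|_2)$. Let $\tau_i=4^{-i}\delta^2$ and $v_i=(P_{\tau_{i+1}}-P_{\tau_i})v$, so that $v=P_{\delta^2}v+\sum_{i\ge0}v_i$. We have $|v_i|_2\le C\tau_i^{\theta/2}$ and $|\nabla v_i|_2\le C\tau_i^{(\theta-1)/2}$. Hence $|\osc_\delta v_i|_2\le C\delta^\theta2^{-i(\theta-1/2)}$, which is summable. Finally, $|\osc_\delta P_{\delta^2}v|_2\le2\delta|\nabla P_{\delta^2}v|_2\le C\delta^\theta$.

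(c) We use the dyadic semigroup argument of Otto and Weber \cite{OW}. For $\sigma<\sigma'\le2\sigma$ put
\[
E_{\sigma,\sigma'}:=P_{\sigma'-\sigma}(vP_\sigma f)-vP_{\sigma'}f=\int p_{\sigma'-\sigma}(y)\big(v(\cdot+y)-v\big)P_\sigma f(\cdot+y)\,\di y .
\]
Then $|E_{\sigma,\sigma'}|_1\le C\sigma^{(\theta-\beta)/2}$. For a Schwartz function $\psi$,
\[
\langle vP_\sigma f-vP_{\sigma'}f,\psi\rangle=\langle E_{\sigma,\sigma'},\psi\rangle+\langle vP_\sigma f,\psi-P_{\sigma'-\sigma}\psi\rangle=O\big(\sigma^{(\theta-\beta)/2}+\sigma^{1-\beta/2}\big).
\]
Hence the limit defining $fv$ exists. With $\sigma_i=2^{-i}\tau$, telescoping the terms $P_{\tau-\sigma_i}(vP_{\sigma_i}f)$ gives
\[
P_\tau(fv)-vP_\tau f=\sum_{i\ge0}P_{\tau-\sigma_i}E_{\sigma_{i+1},\sigma_i},
\]
and \eqref{eq:comm} follows. Finally, write
\[
P_{2\tau}(fv)=P_\tau\big[P_\tau v\,P_\tau f\big]+P_\tau\big[(v-P_\tau v)P_\tau f+\big(P_\tau(fv)-vP_\tau f\big)\big].
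\]
By (a), (b) and \eqref{eq:comm},
\[
|P_{2\tau}(fv)|_2\le C\tau^{-\beta/2}\big(|P_\tau v|_\infty+\tau^{\theta/2-1/4}\big).
\]
The right-hand side is $O(\tau^{-\beta/2})$ if $\theta>\frac12$, and it is $O(\tau^{-1/4})$ if $\beta<\theta<\frac12$.
\end{proof}

\end{document}
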